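\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\cost}{cost}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Poincar\'e inequalities on metric spaces\\ glued along closed sets}
\author{Claude}
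\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Let $X=X_+\cup X_-$ be the union of two closed subsets, each with a doubling
measure supporting a $(q,p)$-Poincar\'e inequality, $1\le p,q<\infty$.
Assuming that the sum of the measures is doubling and that $X$ is locally
compact near $A=X_+\cap X_-$, we determine exactly when $X$ supports the same
inequality. The set $A$ is arbitrary and the two measures need not be
comparable. The criterion consists of a metric condition and a capacity
estimate for all splittings of $A$ into two parts. For complete $A$, this
estimate is equivalent to a density condition for a Hausdorff content built
from the smaller of the two measures.

This extends the characterization for bow-ties, where $A$ is a point, due to
Bj\"orn, Bj\"orn and Christensen. It also answers their two questions about
$p=1$ and gives a converse to the gluing theorem of Heinonen and Koskela.
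Nondoubling sums and finite unions are treated as well.
}

\medskip
\noindent{\small\emph{Key words and phrases}:
Bow-tie, capacity, doubling measure, gluing, Hausdorff content, metric space,
Poincar\'e inequality, uniformly fat set.}

\medskip
\noindent{\small\emph{Mathematics Subject Classification} (2020):
Primary: 46E36; Secondary: 26D10, 28A78, 30L15, 31C15, 31E05.}

\section{Introduction}

Two closed quadrants in $\R^2$ with a common side form a space with a
$1$-Poincar\'e inequality. If they only share their vertex, then the union
supports a $p$-Poincar\'e inequality precisely when $p>2$. In this paper we
determine how large the common part of two spaces has to be for a Poincar\'e
inequality to pass to their union.

Let $X=(X,d)$ be a metric space, not necessarily complete, such that
\[
X=X_+\cup X_- \quad\text{and}\quad A:=X_+\cap X_-\ne\emptyset,
\]
where $X_\pm$ are closed subsets with more than one point. Let $\mu_\pm$ be
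Borel measures on $X_\pm$, positive and finite on the balls of $X_\pm$. We
extend them by zero and equip $X$ with $\mu=\mu_++\mu_-$. (If $\mu_\pm$ are
the restrictions of a given measure on $X$, then $\mu$ agrees with that
measure up to a factor at most $2$.) Let $1\le p,q<\infty$ and
\[
R_0=\tfrac14\min\{\diam X_+,\diam X_-\}.
\]
For balls $B$ centred in $A$ we write
\[
B^\pm=B\cap X_\pm \quad\text{and}\quad m(B)=\min\{\mu_+(B),\mu_-(B)\}.
\]
Given $t>0$, we call $A$ \emph{$t$-thick} if
\begin{equation}\label{eq-thick}
\sum_i \frac{m(B(a_i,r_i))}{r_i^t}\gtrsim \frac{m(B(a,r))}{r^t}
\end{equation}
whenever $a,a_i\in A$, $0<r_i\le r<R_0$ and
$A\cap B(a,r)\subset\bigcup_i B(a_i,r_i)$. We also let
\[
Q_A=\inf\{t>0:\text{\eqref{eq-thick} holds for all such covers in which the
radii $r_i$ are equal}\}.
\]
The following is our main result.

\begin{thm}\label{thm-main}
Assume that $\mu_\pm$ are doubling and support $(q,p)$-Poincar\'e inequalities
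on $X_\pm$, that $\mu$ is doubling on $X$, and that $A$ lies in a locally
compact open subset of $X$. Then the following two conditions together are
necessary and sufficient for a $(q,p)$-Poincar\'e inequality on $X$\textup{:}
\begin{enumerate}
\item[\textup{(i)}] for some $\La\ge1$ and all $x_\pm\in X_\pm$,
\[
\dist(x_+,A)+\dist(x_-,A)\le\La d(x_+,x_-);
\]
\item[\textup{(ii)}] for every ball $B=B(a,r)$ with $a\in A$ and $0<r<R_0$,
\begin{equation}\label{eq-split}
\capp_p^{X_+}(E_+,B^+)+\capp_p^{X_-}(E_-,B^-)\gtrsim \frac{m(B)}{r^p}
\quad\text{whenever } E_+\cup E_-=A\cap\tfrac12B.
\end{equation}
\end{enumerate}
If $p=1$ or $A$ is complete, then \textup{(ii)} is equivalent to
\begin{enumerate}
\item[\textup{(ii$'$)}] $A$ is $1$-thick \textup{(}when $p=1$\textup{)},
or $p>Q_A$ \textup{(}when $p>1$\textup{)}.
\end{enumerate}
For $p>1$ and complete $A$, it is also equivalent to $A$ being $t$-thick for
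some $t<p$.
\end{thm}

Here $\capp_p^{X_\pm}$ is the variational capacity in $(X_\pm,\mu_\pm)$.

When $A=\{x_0\}$, the space $X$ is called a \emph{bow-tie}. In that case the
characterization by (i) and (ii), and for $p>1$ the one by (i) and (ii$'$),
are due to Bj\"orn--Bj\"orn--Christensen~\cite[Theorem~1.1]{BBC}, which is our
starting point. They also show that the two halves of a bow-tie inherit the
Poincar\'e inequality from $X$. This is false for general $A$, so the
inequalities on $X_\pm$ have to be assumed. Indeed, $\R^2$ is the union of the
two sets $\{x:\pm x_1x_2\ge0\}$, and neither of them supports a
$2$-Poincar\'e inequality.

For larger sets $A$, the standard result is the sufficient condition of
Heinonen--Koskela \cite[Theorem~6.15]{HeKo}. They glue two locally compact
Ahlfors $s$-regular spaces and assume that the Hausdorff content satisfies
$\mathcal H^{s-t}_\infty(A\cap B(a,r))\gtrsim r^{s-t}$ for some $t<p$.
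In their setting this is $t$-thickness. Theorem~\ref{thm-main} thus shows that
their condition is also necessary when the spaces are complete and $1<p\le s$,
and that for $p=1$ the exact condition is the endpoint case $t=1$.

Necessity has been known in special situations.
Eriksson-Bique--Gong~\cite{EBG} find the exact range of $p$ for two planar
pieces meeting along a Cantor set. Pasqualetto--Peng--Violo~\cite{PPV}
recently proved that the double of a noncollapsed $\mathsf{RCD}(K,n)$ space
along its boundary supports a semilocal $1$-Poincar\'e inequality if and only
if the boundary satisfies a lower $(n-1)$-dimensional density bound.

For bow-ties, (ii) amounts to one capacity condition in $X_+$ and one in
$X_-$. One might therefore expect that the general criterion is that $A$ be
\emph{uniformly $p$-fat} in both pieces, i.e.\ that
\begin{equation}\label{eq-fat}
\capp_p^{X_\pm}(A\cap\tfrac12B,B^\pm)\gtrsim r^{-p}\mu_\pm(B)
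\quad\text{for } B=B(a,r),\ a\in A,\ 0<r<R_0.
\end{equation}
Example~\ref{ex-Laakso} disproves this for every $p$. It shows that even the
sum of two doubling measures with $1$-Poincar\'e inequalities on the same
compact space need not support a $p$-Poincar\'e inequality. The expectation
is correct for comparable measures, by the following corollary.

\begin{cor}\label{cor-fat}
In Theorem~\ref{thm-main}, assume in addition that
$\mu_+(B(a,r))\lesssim\mu_-(B(a,r))$ for $a\in A$ and $0<r<R_0$. Then
\textup{(ii)} holds if and only if $A$ is uniformly $p$-fat in $X_+$.
\end{cor}

Two questions about $p=1$ were left open in \cite[Section~1]{BBC}. The first
is whether the capacity condition at $x_0$ is equivalent to a measure decay
condition, as was shown there for radial weights on $\R^n$. The answer is
affirmative. Here $B_r=B(x_0,r)$.

\begin{cor}\label{cor-bowtie}
Let $A=\{x_0\}$, where $x_0$ has a compact neighbourhood, and let $\mu$ be
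doubling on $X$. Then $X$ supports a $(q,1)$-Poincar\'e inequality if and only
if both $X_+$ and $X_-$ do, \textup{(i)} holds, and
\begin{equation}\label{eq-decay}
\frac{\mu(B_\rho)}{\mu(B_r)}\gtrsim\frac{\rho}{r}
\quad\text{for } 0<\rho<r<R_0.
\end{equation}
Under the first two of these three conditions,
\begin{equation}\label{eq-cap1}
\capp_1^{X_\pm}(\{x_0\},B_r^\pm)\simeq\inf_{0<\rho\le r}\frac{\mu(B_\rho)}{\rho}
\quad\text{for } 0<r<R_0.
\end{equation}
\end{cor}

The second question is whether (ii) can fail for $p=1$ although $x_0$ has
positive capacity in both halves. Example~\ref{ex-p=1} shows that it can. It
also shows that \eqref{eq-decay} cannot be weakened to $Q_A\le1$.

The sum $\mu$ is typically not doubling when spaces of different dimensions
are glued. Without this assumption, the conditions in Theorem~\ref{thm-main}
characterize the inequality
\begin{equation}\label{eq-PI}
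\int_B|u-u_B|^p\,d\mu\le Cr^p\int_{\la B}g^p\,d\mu,
\end{equation}
required for all balls $B=B(x,r)$, all integrable $u$ and all upper gradients
$g$ of $u$, with fixed $C>0$ and $\la\ge1$; see Theorem~\ref{thm-nondoubling}.
For instance, let $X_\pm$ be Euclidean subspaces of dimensions $n\ge k$, with
their Lebesgue measures, which meet in a subspace of dimension $l<k$. Then
$Q_A=n-l$, so for $p>1$ the inequality \eqref{eq-PI} holds exactly when
$p>n-l$.

Our proof of necessity makes no use of the Poincar\'e inequalities on $X_\pm$.
This allows us to glue several pieces at once, with no Poincar\'e inequality
assumed on the partial unions.

\begin{thm}\label{thm-finite}
Let $X=X_1\cup\dots\cup X_n$ be a complete metric space with a doubling
measure $\mu$, where the sets $X_j$ are closed and have more than one point.
Assume that $\mu(B\cap X_j)\simeq\mu(B)$ for all balls $B$ centred in $X_j$,
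and that $\mu|_{X_j}$ supports a $p$-Poincar\'e inequality on $X_j$,
$j=1,\dots,n$. Then $X$ supports a $p$-Poincar\'e inequality if and only if,
for every nonempty $I\subsetneq\{1,\dots,n\}$, the sets
\[
X_+=\bigcup_{j\in I}X_j\quad\text{and}\quad X_-=\bigcup_{j\notin I}X_j,
\quad\text{with } \mu_\pm=\mu|_{X_\pm},
\]
intersect and satisfy \textup{(i)} and \textup{(ii$'$)}.
\end{thm}

Neither the completeness of $A$ nor the local compactness can be omitted from
the characterization by (ii$'$), see Examples~\ref{ex-noncomplete}
and~\ref{ex-noncompact}. The latter example is a bow-tie, so it applies to the
last part of \cite[Theorem~1.1]{BBC} as well. Local compactness is not needed
for the sufficiency of (i) and (ii), nor for their necessity when $A$ is a
point. We do not know if it is needed for the necessity of (ii) in general.

The main difficulty lies in the necessity. On a bow-tie, a test function for
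the capacity in $X_+$ extends to $X_-$ as a constant. For a general splitting
$E_+\cup E_-$, the two test functions do not match on $A$. We therefore first
convert them into a weighted cover of $A$ by balls. From the cover we then
construct a function with small $L^p$ norm whose integral is bounded from below
along every curve joining a typical point of $X_+$ to a typical point of $X_-$,
however often the curve passes between the pieces.

The paper is organized as follows. Section~\ref{sect-prel} collects the
background. In Section~\ref{sect-covers} we compare weighted covers with
capacities and with (ii$'$). The Keith--Zhong theorem~\cite{KeZh}, which gives
the strict inequality $p>Q_A$ in \cite{BBC}, is replaced there by an
elementary argument. Theorem~\ref{thm-main} and its corollaries are proved in
Section~\ref{sect-glue}, and Theorem~\ref{thm-finite} in
Section~\ref{sect-finite}. The examples are given in Section~\ref{sect-ex}.

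\section{Preliminaries}\label{sect-prel}

Our general references are Bj\"orn--Bj\"orn~\cite{BBbook} and
Heinonen--Koskela--Shanmugalingam--Tyson~\cite{HKST}. Balls are open and come
with a centre and a radius $r_B$, and $\tau B$ is the concentric ball of
radius $\tau r_B$. Borel measures are identified with their completions, and
$|S|$ is the Lebesgue measure of $S$. The constants hidden in $\lesssim$,
$\gtrsim$ and $\simeq$ may depend on the spaces, the measures and the
exponents, but not on the balls, sets and functions under consideration.

Let $Y$ be a metric space with a Borel measure $\nu$ which is positive and
finite on balls. The measure is \emph{doubling} if $\nu(2B)\lesssim\nu(B)$ for
all balls. An \emph{upper gradient} of $u:Y\to[-\infty,\infty]$ is a Borel
function $g:Y\to[0,\infty]$ such that $|u(x)-u(y)|\le\int_\ga g\,ds$ for every
nonconstant rectifiable curve $\ga$ with endpoints $x$ and $y$. The integral
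is required to be infinite if $u(x)$ or $u(y)$ is infinite. The space
$N^{1,p}(Y)$ consists of the everywhere defined measurable functions $u$ with
\[
\|u\|_{N^{1,p}(Y)}^p:=\int_Y|u|^p\,d\nu+\inf_g\int_Yg^p\,d\nu<\infty,
\]
where $g$ ranges over the upper gradients of $u$.

\begin{deff}
The measure $\nu$, or the space $Y$, supports a
\emph{$(q,p)$-Poincar\'e inequality} if, for some $\la\ge1$,
\[
\biggl(\frac1{\nu(B)}\int_B|u-u_B|^q\,d\nu\biggr)^{1/q}
\lesssim r_B\biggl(\frac1{\nu(\la B)}\int_{\la B}g^p\,d\nu\biggr)^{1/p}
\]
whenever $B$ is a ball, $u$ is integrable and $g$ is an upper gradient of $u$.
Here $u_B$ is the mean of $u$ over $B$. A \emph{$p$-Poincar\'e inequality} is
a $(1,p)$-Poincar\'e inequality.
\end{deff}

\begin{deff}
For a subset $E$ of a ball $B\subset Y$, the \emph{variational capacity}
$\capp_p^Y(E,B)$ is the infimum of $\int_Bg^p\,d\nu$ over the upper gradients
$g$ of all $v\in N^{1,p}(Y)$ with $v=1$ on $E$ and $v=0$ outside $B$.
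\end{deff}

We use the standard calculus of $p$-weak upper gradients from
\cite[Chapters~1 and~2]{BBbook}. They can replace upper gradients in all the
integral estimates below. In particular, if $g$ is an upper gradient of
$v\in N^{1,p}(Y)$, then $g\chi_{\{s<v<s'\}}$ is a $p$-weak upper gradient of
the truncation of $v$ at the levels $s<s'$. If $v=0$ outside a ball $B$, then
$g\chi_B$ is an upper gradient of $v$.

Assume for the rest of this section that $\nu$ is doubling and supports a
$p$-Poincar\'e inequality. Then $Y$ is connected and supports a
$(p,p)$-Poincar\'e inequality \cite[Proposition~4.2 and
Corollary~4.24]{BBbook}. For doubling measures, \eqref{eq-PI} is thus
equivalent to the $(q,p)$-Poincar\'e inequality for any $q\le p$. If $q>p$,
then $Y$ supports a $(q,p)$-Poincar\'e inequality if and only if
\begin{equation}\label{eq-mass}
\nu(B(x,r))\lesssim\Bigl(\frac r\rho\Bigr)^{pq/(q-p)}\nu(B(x,\rho))
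\quad\text{for } x\in Y \text{ and } 0<\rho<r,
\end{equation}
see \cite[Proposition~4.20 and Theorem~4.21]{BBbook}.

If $B$ has radius $r<\frac14\diam Y$, then $2B\setminus B$ contains a ball of
radius $\frac12r$, by connectedness. Hence the $(p,p)$-Poincar\'e inequality
on $2B$ gives
\begin{equation}\label{eq-Friedrichs}
\int_Y|v|^p\,d\nu\lesssim r^p\int_Bg^p\,d\nu
\end{equation}
for $v\in N^{1,p}(Y)$ vanishing outside $B$ and upper gradients $g$ of $v$.

Local compactness enters only through the following lemma.

\begin{lem}\label{lem-outer}
Let $E\subset G\subset Y$, where $G$ is open and locally compact. Let
$v\in N^{1,p}(Y)$ satisfy $v\ge1$ on $E$, and let $\eps>0$. Then there is
$h\ge0$ with $\|h\|_{N^{1,p}(Y)}\le\eps$ such that $2|v|+h\ge1$ in an open set
containing $E$.
\end{lem}

\begin{proof}
Cover $G$ by balls $D_1,D_2,\dots$ with $3D_j\subset G$, and take Lipschitz
functions $\eta_j$ with $\chi_{D_j}\le\eta_j\le\chi_{2D_j}$. By
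Eriksson-Bique--Poggi-Corradini~\cite[Theorem~1.6]{EBPC}, all $N^{1,p}$
functions on a locally complete separable space are quasicontinuous. For
$v|_G$ this means that there are open sets $U_j\subset G$ and functions $h_j$
with $\chi_{U_j}\le h_j\le1$, such that $v|_{G\setminus U_j}$ is continuous
and $\|h_j\|_{N^{1,p}(G)}$ is as small as we wish. Choose them so that
$\|\eta_jh_j\|_{N^{1,p}(Y)}<2^{-j}\eps$. Then $h=\sup_j\eta_jh_j$ and the open
set $\bigcup_j\bigl(D_j\cap(U_j\cup\{v>\frac12\})\bigr)$ have the required
properties.
\end{proof}

\section{Weighted covers and condition (ii$'$)}\label{sect-covers}

In this section we assume that $\mu_\pm$ are doubling on $X_\pm$. Then
$m(B)\simeq m(B')$ for balls centred in $A$ whose radii are comparable and
whose distance is at most a fixed multiple of the radii.

For each integer $k$, fix a maximal $2^{-k}$-separated subset of $A$, and let
$\B_k$ be the family of balls of radius $2^{-k}$ centred at its points. This
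family covers $A$, and a bounded set meets only finitely many of its members.
For each fixed $\tau$, the overlap of the balls $\tau B$, $B\in\B_k$, is
bounded independently of $k$. Let $\B(r)$ be the union of all $\B_k$ with
$2^{-k}\le r$.

\begin{deff}
A \emph{weighted cover} of $E\subset A$ \emph{at scale} $r$ is a family
$\al=(\al_B)_{B\in\B(r)}$ of nonnegative numbers such that
$\sum_B\al_B\chi_B\ge1$ on $E$. If $p=1$, we also require that
$\al_B\in\{0,1\}$. We put
\[
\cost(\al)=\sum_{B\in\B(r)}\al_B^p\,\frac{m(B)}{r_B^p}
\]
and let $W_p(E,r)$ be the infimum of $\cost(\al)$ over all such $\al$.
\end{deff}

Taking maxima of weights shows that $W_p(\,\cdot\,,r)$ is finitely
subadditive. The conditions in Theorem~\ref{thm-main} will be linked through
the estimate
\begin{equation}\label{eq-W}
W_p(A\cap B(a,r),r)\gtrsim\frac{m(B(a,r))}{r^p}
\quad\text{for all } a\in A \text{ and } 0<r<R_0.
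\end{equation}

We first bound $W_p$ by the capacity. For $p=1$ this is a form of the boxing
inequality, see Kinnunen--Korte--Shanmugalingam--Tuominen~\cite{KKST}. For
$p>1$, discrete descriptions of Bessel-type capacities go back to
Hedberg--Wolff~\cite{HW}; see Arcozzi--Rochberg--Sawyer--Wick~\cite{ARSW} for
Ahlfors regular spaces. The proof below applies the boxing argument to all
level sets simultaneously.

\begin{prop}\label{prop-boxing}
Let $Y\subset X$ carry a doubling measure $\nu$ which supports a
$p$-Poincar\'e inequality on $Y$. Let $E\subset A\cap Y$ be bounded and
contained in a locally compact relatively open subset of $Y$, and assume that
$m(B)\lesssim\nu(B\cap Y)$ for all balls $B$ centred in $E$. If
$v\in N^{1,p}(Y)$ has the upper gradient $g$ and $v\ge1$ on $E$, then
\[
W_p(E,r)\lesssim\int_Y\Bigl(g^p+\frac{|v|^p}{r^p}\Bigr)\,d\nu
\quad\text{for all } r>0.
\]
\end{prop}

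\begin{proof}
Extend $\nu$ by zero to $X$. By Lemma~\ref{lem-outer}, we may assume that
$v\ge1$ in a neighbourhood of $E$ in $Y$. Let $k_0$ be the least integer with
$2^{-k_0}\le r$. We only consider those $B\in\B(r)$ which meet $E$. For each
of them, let $B^*$ be a ball in $Y$ of radius $3r_B$ centred at a point of
$B\cap E$. There is $c>0$, depending only on the doubling constant, such that
\begin{equation}\label{eq-Bstar}
B(x,r_B)\cap Y\subset B^*\quad\text{and}\quad
\nu(B(x,\tfrac12r_B))\ge2c\nu(B^*)\quad\text{for } x\in B\cap E.
\end{equation}
Call $B$ \emph{heavy} if $B\in\B_{k_0}$ and
$\nu(B^*\cap\{v>\frac12\})\ge c\nu(B^*)$. By bounded overlap,
\[
\sum_{B\text{ heavy}}\frac{m(B)}{r_B^p}
\lesssim\frac1{r^p}\sum_{B\text{ heavy}}\int_{B^*}|v|^p\,d\nu
\lesssim\frac1{r^p}\int_Y|v|^p\,d\nu.
\]
It remains to estimate $W_p(E',r)$, where $E'$ is the part of $E$ outside the
heavy balls.

For $\frac12<s<1$, call $B$ \emph{$s$-balanced} if
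\[
\nu(B^*\cap\{v>s\})\ge c\nu(B^*)\quad\text{and}\quad
\nu(B^*\cap\{v\le s\})\ge c\nu(B^*).
\]
The $s$-balanced balls cover $E'$. Indeed, let $x\in E'$ and let $\theta_k$ be
the proportion of $\nu(B(x,2^{-k}))$ carried by $\{v>s\}$. Since $x$ lies in
no heavy ball, $\theta_{k_0}\le\frac12$, while $\theta_k=1$ for large $k$.
Thus $\theta_k\le\frac12<\theta_{k+1}$ for some $k\ge k_0$, and by
\eqref{eq-Bstar} every $B\in\B_k$ containing $x$ is $s$-balanced.

Let $\la$ be the dilation constant in the Poincar\'e inequality on $Y$. List
the balls, independently of $s$, in order of nonincreasing radius. For each
$s$, go through the list and select $D$ if it is $s$-balanced and $\la D^*$ is
disjoint from $\la B^*$ for all previously selected $B$. Let
$S_D\subset(\frac12,1)$ be the set of $s$ for which $D$ is selected. The set
of $s$ for which a given ball is $s$-balanced is an interval, so by induction
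each $S_D$ is a finite union of intervals. Hence
\[
w=\int_{S_D}\chi_{\{v>s\}}\,ds
\]
is, up to a constant, a finite sum of truncations of $v$, and it has the
$p$-weak upper gradient $g\chi_{\{v\in S_D\}}$. Moreover,
\begin{align*}
\int_{D^*}\int_{D^*}|w(x)-w(y)|\,d\nu(x)\,d\nu(y)
&=2\int_{S_D}\nu(D^*\cap\{v>s\})\,\nu(D^*\cap\{v\le s\})\,ds\\
&\ge2c^2|S_D|\nu(D^*)^2.
\end{align*}
The Poincar\'e inequality for $w$ on $D^*$ therefore yields
\[
|S_D|^p\,\frac{\nu(D^*)}{r_D^p}\lesssim\int_{\la D^*\cap\{v\in S_D\}}g^p\,d\nu.
\]
The sets $\la D^*\cap\{v\in S_D\}$ are pairwise disjoint, since a point $y$ in
two of them would contradict the selection for $s=v(y)$. Consequently,
\begin{equation}\label{eq-SD}
\sum_D|S_D|^p\,\frac{m(D)}{r_D^p}\lesssim\int_Yg^p\,d\nu.
\end{equation}

If $B$ is $s$-balanced, then $\la B^*$ meets $\la D^*$ for some $D$ with
$s\in S_D$ and $r_D\ge r_B$, and then $B\cap E\subset9\la D$. Let $T_B$ be the
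union of the sets $S_D$ over the boundedly many $D$ with $r_D=r_B$ and
$B\cap9\la D\ne\emptyset$. Then for every $s\in(\frac12,1)$ the balls $B$ with
$s\in T_B$ cover $E'$, and \eqref{eq-SD} gives
\[
\sum_B|T_B|^p\,\frac{m(B)}{r_B^p}\lesssim\int_Yg^p\,d\nu.
\]
If $p>1$, then $\al_B=2|T_B|$ is the required weighted cover of $E'$. If
$p=1$, then by Fubini's theorem we can take $\al_B=\chi_{T_B}(s)$ for a
suitable $s$.
\end{proof}

Next we relate \eqref{eq-W} to (ii$'$). For $p>1$ this is a two-measure
counterpart of the self-improvement of uniform fatness, due to
Lewis~\cite{Lewis} in $\R^n$ and to
Bj\"orn--MacManus--Shanmugalingam~\cite{BMS} in metric spaces. See
Canto--Ihnatsyeva--Lehrb\"ack--V\"ah\"akangas~\cite{CILV} for the relations
between capacity and content density conditions for one measure. The set $E$
in the proof is constructed as in \cite{Lewis}.

\begin{prop}\label{prop-geom}
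If $p=1$, then \eqref{eq-W} holds if and only if $A$ is $1$-thick. If $p>1$
and $A$ is complete, then the following are equivalent\/\textup{:}
\begin{enumerate}
\item[\textup{(a)}] \eqref{eq-W} holds\textup{;}
\item[\textup{(b)}] $p>Q_A$\textup{;}
\item[\textup{(c)}] $A$ is $t$-thick for some $t<p$.
\end{enumerate}
\end{prop}

\begin{proof}
For $p=1$, weighted covers are ordinary covers, so $1$-thickness implies
\eqref{eq-W}. For the converse, replace each $B(a_i,r_i)$ by the boundedly
many balls in $\B_k$ which meet it, where $\frac12r_i<2^{-k}\le r_i$.

Now let $p>1$ and $B_0=B(a,r)$, where $a\in A$ and $0<r<R_0$. The implication
(c)$\Rightarrow$(b) is trivial.

(a)$\Rightarrow$(b) Choose $k_0$ with $\frac14r<2^{-k_0}\le\frac12r$ and put
\[
E_{k_0}=\{a\},\quad E_{k+1}=A\cap\bigcup_{x\in E_k}B(x,2^{-k})
\quad\text{and}\quad E=\bigcup_{k\ge k_0}E_k.
\]
Then $E\subset A\cap B_0$, and $\dist(y,E_k)<2^{1-k}$ for all $y\in E$ and
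$k\ge k_0$. For $k\ge k_0$, let
\[
w_k=W_p(E,2^{-k})\quad\text{and}\quad
L_k=\sum_{B\in\B_k,\ B\cap E\ne\emptyset}2^{kp}m(B).
\]
Clearly $w_k\le L_k<\infty$, and $w_{k_0}\gtrsim r^{-p}m(B_0)$ by
\eqref{eq-W}.

Let $\al$ be a weighted cover of $E$ at scale $2^{-k-1}$. If $B\in\B_k$ meets
$E$, then there is $x\in E_k\cap3B$, and $A\cap B(x,2^{-k-1})\subset E$. All
balls in $\B(2^{-k-1})$ which meet this set are centred in $4B$. By
\eqref{eq-W}, their contribution to $\cost(\al)$ is $\gtrsim2^{kp}m(B)$.
Summing over $B$ and using bounded overlap, we obtain
\[
L_k\le Kw_{k+1},
\]
with $K$ independent of $a$, $r$ and $k$.

For $0<s<1$, multiply $\al$ by $1-s$ and give the weight $s$ to every
$B\in\B_k$ meeting $E$. The result is a weighted cover of $E$ at scale
$2^{-k}$, whence
\[
w_k\le(1-s)^pw_{k+1}+s^pL_k\le\bigl((1-s)^p+Ks^p\bigr)w_{k+1}.
\]
As $p>1$, we can fix $s$ and $0<\eps<p$ so that $(1-s)^p+Ks^p\le2^{-\eps}$.
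It follows that
\[
L_k\ge w_k\gtrsim2^{\eps(k-k_0)}r^{-p}m(B_0).
\]

Suppose that the balls $B(a_i,\rho)$, with $a_i\in A$ and $\rho\le r$, cover
$A\cap B_0$. Let $k\ge k_0$ be minimal with $2^{-k}\le\rho$, so that
$2^{-k}\simeq\rho$. Every ball occurring in $L_k$ meets some $B(a_i,\rho)$,
and each $B(a_i,\rho)$ meets boundedly many of them. Thus
\[
\sum_i\frac{m(B(a_i,\rho))}{\rho^p}\gtrsim L_k
\gtrsim\Bigl(\frac r\rho\Bigr)^{\eps}\frac{m(B_0)}{r^p},
\]
which shows that $Q_A\le p-\eps$.

(b)$\Rightarrow$(a) and (c) We use the usual construction of a Frostman
measure. Fix $Q_A<t'<t<p$ and let $0<\delta\le\frac18$. Given a ball $D$
centred in $A$ with $r_D<R_0$, choose a maximal $4\delta r_D$-separated subset
$\{a_i\}$ of $A\cap\frac12D$, and call $D_i=B(a_i,\delta r_D)$ the children of
$D$. Their closures are pairwise disjoint and lie in $D$. Since the balls
$4D_i$ cover $A\cap\frac12D$, we have $\sum_im(D_i)\gtrsim\delta^{t'}m(D)$
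with a constant independent of $\delta$ and $D$. Fix $\delta$ so small that
\[
\sum_im(D_i)\ge\delta^tm(D).
\]

Give $B_0$ the mass $1$, and divide the mass of each descendant $D$ of $B_0$
among its children in proportion to $m(D_i)$. As $A$ is complete, this defines
a Borel probability measure $\sigma$ on $A\cap B_0$, and
$\sigma(D)\le\delta^{-jt}m(D)/m(B_0)$ for all $D$ in generation $j$. A ball
with radius in $(\delta^{j+1}r,\delta^jr]$ meets boundedly many balls of
generation $j$. Hence
\begin{equation}\label{eq-Frostman}
\sigma(B)\lesssim\Bigl(\frac r{r_B}\Bigr)^t\frac{m(B)}{m(B_0)}
\quad\text{for all balls $B$ centred in $A$ with } r_B\le r.
\end{equation}
Summing \eqref{eq-Frostman} over a cover of $A\cap B_0$ gives (c). If $\al$ is
a weighted cover of $A\cap B_0$ at scale $r$, then H\"older's inequality,
\eqref{eq-Frostman} and the bound $\sum_{B\in\B_k}\sigma(B)\lesssim1$ give
\begin{align*}
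1\le\biggl(\sum_B\al_B\sigma(B)\biggr)^p
&\le\cost(\al)\biggl(\sum_B\sigma(B)
   \Bigl(\frac{r_B^p\sigma(B)}{m(B)}\Bigr)^{1/(p-1)}\biggr)^{p-1}\\
&\lesssim\frac{r^p\cost(\al)}{m(B_0)}
   \biggl(\sum_{2^{-k}\le r}\Bigl(\frac{2^{-k}}r\Bigr)^{(p-t)/(p-1)}\biggr)^{p-1}
\lesssim\frac{r^p\cost(\al)}{m(B_0)}.
\end{align*}
This proves (a).
\end{proof}

\section{Gluing two spaces}\label{sect-glue}

We continue to assume that $\mu_\pm$ are doubling on $X_\pm$, but $\mu$ need
not be doubling. We begin with two results for a single ball centred in $A$.
The mean of $u$ over $B$ with respect to $\mu_\pm$ is denoted by $u_B^\pm$.

\begin{lem}\label{lem-suff}
Assume that $\mu_\pm$ support $(p,p)$-Poincar\'e inequalities on $X_\pm$ with
dilation $\la$. If \eqref{eq-split} holds for a ball $B=B(a,r)$ with $a\in A$,
then \eqref{eq-PI} holds for $B$, with $C$ depending only on $p$ and the
constants in the assumptions.
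\end{lem}

\begin{proof}
Let $u$ be integrable with an upper gradient $g\in L^p(\la B)$. We claim that
\begin{equation}\label{eq-jump}
m(B)|u_B^+-u_B^-|^p\lesssim r^p\int_{\la B}g^p\,d\mu.
\end{equation}
We may assume that $\Delta:=|u_B^+-u_B^-|>0$. The union of the sets
\[
E_\pm=\{x\in A\cap\tfrac12B:|u(x)-u_B^\pm|\ge\tfrac12\Delta\}
\]
is $A\cap\frac12B$. Let $\eta$ be $2/r$-Lipschitz with
$\chi_{\frac12B}\le\eta\le\chi_B$. Testing the capacities with
$\eta\min\{1,2|u-u_B^\pm|/\Delta\}$, we get
\[
\Delta^p\capp_p^{X_\pm}(E_\pm,B^\pm)
\lesssim\int_B\Bigl(g^p+\frac{|u-u_B^\pm|^p}{r^p}\Bigr)\,d\mu_\pm
\lesssim\int_{\la B}g^p\,d\mu_\pm.
\]
Now \eqref{eq-jump} follows from \eqref{eq-split}. If, say, $m(B)=\mu_-(B)$,
then
\begin{equation}\label{eq-combine}
\int_B|u-u_B|^p\,d\mu\le2^p\int_B|u-u_B^+|^p\,d\mu
\lesssim\sum_\pm\int_B|u-u_B^\pm|^p\,d\mu_\pm+m(B)|u_B^+-u_B^-|^p.
\end{equation}
The Poincar\'e inequalities on $X_\pm$ and \eqref{eq-jump} finish the proof.
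\end{proof}

Note that \eqref{eq-PI} applies to any bounded measurable $u$ on $2\la B$ with
an upper gradient $g$ in $2\la B$. It suffices to extend $u$ by zero and to
redefine $g$ as $\infty$ outside $\la B$.

The next proposition is the central step.

\begin{prop}\label{prop-nec}
Let $a\in A$ and $r>0$, and assume that \eqref{eq-PI} holds for the ball
$B_1=B(a,r/2\la)$. Then
\[
W_p(A\cap B(a,r),r)\gtrsim r^{-p}m(B(a,r)),
\]
with a constant depending only on $C$, $\la$, $p$ and the doubling constants
of $\mu_\pm$.
\end{prop}

\begin{proof}
Let $\al$ be a weighted cover of $A\cap B(a,r)$ at scale $r$. To ensure
measurability, we work in the completion $\Xhat$ of $X$, which is separable.
Let $\Xhat_\pm$ be the closures of $X_\pm$ in $\Xhat$, so that
$\Xhat_\pm\cap X=X_\pm$. The measures are extended by
$\mu_\pm(S)=\mu_\pm(S\cap X)$ for Borel sets $S\subset\Xhat$. All balls in
this proof, except for $B_1$, are taken in $\Xhat$. Let $N$ bound the overlap
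of the balls $2B$, $B\in\B_k$, for every $k$.

\emph{Step}~1. \emph{The gradient.}
Choose a Borel representative of $d\mu_+/d\mu$ which is $0$ outside $\Xhat_+$
and $1$ outside $\Xhat_-$. Let $P_+$ be the set where it is at least
$\frac12$, and let $P_-=\Xhat\setminus P_+$. Then
\[
P_\pm\subset\Xhat_\pm\quad\text{and}\quad\mu|_{P_\pm}\le2\mu_\pm.
\]
Partition $\B(r)$ into two families $\B^+$ and $\B^-$ so that
$m(B)=\mu_\pm(B)$ for $B\in\B^\pm$. Define
\[
f_\pm=\sum_{B\in\B^\pm}\al_B\chi_{2B},\quad
h_\pm=\sup_{B\in\B^\pm}\frac{\al_B}{r_B}\chi_{2B}
\quad\text{and}\quad g=h_+\chi_{P_+}+h_-\chi_{P_-},
\]
where an empty supremum is $0$. We have $f_\pm\le2Nrh_\pm$ and, by doubling,
$\int h_\pm^p\,d\mu_\pm\lesssim\cost(\al)$. Hence
\begin{equation}\label{eq-energy}
\int g^p\,d\mu\lesssim\cost(\al)\quad\text{and}\quad
\int f_\pm^p\,d\mu_\pm\lesssim r^p\cost(\al).
\end{equation}
The set
\[
Z=\biggl\{x\in B(a,r):x\notin\Xhat_+\cap\Xhat_-\text{ or }
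\sum_B\al_B\chi_B(x)>\frac34\biggr\}
\]
is open in $\Xhat$ and contains $B(a,r)\cap X$. Let
$F_\pm=\{x\in Z\cap\Xhat_\pm:f_\pm(x)\le\frac14\}$.

\emph{Step}~2. \emph{If $l\ge0$ and $\ga:[0,l]\to Z$ is $1$-Lipschitz with
$\ga(0)\in F_+$ and $\ga(l)\in F_-$, then}
\begin{equation}\label{eq-length}
\int_0^lg(\ga(t))\,dt\ge\frac1{32N}.
\end{equation}
As in Riesz's rising sun lemma, let $t_0\in[0,l]$ be a point where
\[
t\longmapsto\int_0^t(\chi_{P_+}-\chi_{P_-})(\ga(\tau))\,d\tau
\]
is maximal, and put $x=\ga(t_0)$. Then
\begin{align}
|\ga^{-1}(P_+)\cap(t_0-\rho,t_0)|&\ge\tfrac12\rho
  \quad\text{for } 0<\rho\le t_0,\label{eq-left}\\
|\ga^{-1}(P_-)\cap(t_0,t_0+\rho)|&\ge\tfrac12\rho
  \quad\text{for } 0<\rho\le l-t_0.\label{eq-right}
\end{align}
If $t_0>0$, then $x\in\Xhat_+$ by \eqref{eq-left}. If $t_0=0$, then
$x\in F_+\subset\Xhat_+$. In the same way $x\in\Xhat_-$. Since $x\in Z$, we
conclude that $\sum_{B\ni x}\al_B>\frac34$.

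Consider the balls $B\in\B^+$ containing $x$. Those with $r_B>t_0$ satisfy
$\ga(0)\in2B$, so their weights add up to at most $f_+(\ga(0))\le\frac14$. If
$r_B\le t_0$, then $\ga$ maps $I_B=(t_0-r_B,t_0-\frac14r_B)$ into $2B$, and
$|\ga^{-1}(P_+)\cap I_B|\ge\frac14r_B$ by \eqref{eq-left}. Thus
\[
\al_B\le4\int_{I_B}g(\ga(t))\,dt.
\]
Each $t$ lies in $I_B$ for at most two values of $r_B$, and hence for at most
$2N$ of these balls. Therefore
\[
\sum_{x\in B\in\B^+}\al_B\le\frac14+8N\int_0^{t_0}g(\ga(t))\,dt.
\]
By \eqref{eq-right}, the same bound holds for $\B^-$ with the integral taken
over $[t_0,l]$. Adding the two bounds gives \eqref{eq-length}.

\emph{Step}~3. \emph{The test function.}
For $y\in Z$, let
\[
u(y)=\min\biggl\{1,32N\inf_\ga\int_0^lg(\ga(t))\,dt\biggr\},
\]
where $\ga$ ranges over all $1$-Lipschitz maps $[0,l]\to Z$, $l\ge0$, with
$\ga(0)\in F_+$ and $\ga(l)=y$. Then $u=0$ on $F_+$, and $u=1$ on $F_-$ by
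Step~2. Concatenating curves shows that $32Ng$ is an upper gradient of $u$
in $Z$.

We verify measurability by means of analytic sets, as in
J\"arvenp\"a\"a--J\"arvenp\"a\"a--Rogovin--Rogovin--Shanmugalingam~\cite{JJRRS}.
The pairs $(\ga,l)$, where $\ga:[0,\infty)\to\Xhat$ is $1$-Lipschitz and
$l\ge0$, form a Polish space under locally uniform convergence. In this space
the condition $\ga([0,l])\subset Z$ is open, the condition $\ga(0)\in F_+$ is
Borel, and $\int_0^lg(\ga(t))\,dt$ is a Borel function by Tonelli's theorem.
For $s\le1$, the set $\{u<s\}$ is therefore the image of a Borel set under the
continuous map $(\ga,l)\mapsto\ga(l)$. It is thus analytic, and lies between
two Borel sets which differ by a $\mu$-null set. So the restriction of $u$ to
$B(a,r)\cap X$ is measurable.

For at least one choice of sign, $|u-u_{B_1}|\ge\frac12$ on $F_\pm$. For this
sign, \eqref{eq-PI} and \eqref{eq-energy} yield
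\[
m(B(a,r))\lesssim\mu_\pm(B_1)
\le2^p\int_{B_1}|u-u_{B_1}|^p\,d\mu+4^p\int f_\pm^p\,d\mu_\pm
\lesssim r^p\cost(\al).\qedhere
\]
\end{proof}

The necessity of (i) is obtained as for bow-ties in \cite{BBC}.

\begin{lem}\label{lem-i}
If \eqref{eq-PI} holds for all balls, then \textup{(i)} holds with $\La=4\la$.
\end{lem}

\begin{proof}
Let $B=B(x_+,r)$, where $r>d(x_+,x_-)$. Both $B\cap X_+$ and $B\cap X_-$ have
positive measure. If $2\la B$ did not meet $A$, then $\chi_{X_+}$ would be
locally constant in $2\la B$ but not a.e.\ constant in $B$, contradicting
\eqref{eq-PI}. Hence $\dist(x_+,A)\le2\la d(x_+,x_-)$, and the same holds for
$x_-$.
\end{proof}

\begin{thm}\label{thm-nondoubling}
Assume that $\mu_\pm$ are doubling and support $p$-Poincar\'e inequalities on
$X_\pm$, and that $A$ lies in a locally compact open subset of $X$. Then
\textup{(ii)} is equivalent to \eqref{eq-W}. Moreover, \eqref{eq-PI} holds for
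all balls in $X$ if and only if \textup{(i)} and \textup{(ii)} hold.
\end{thm}

\begin{proof}
Lemma~\ref{lem-suff} and Proposition~\ref{prop-nec} show that (ii) implies
\eqref{eq-W}. Conversely, assume \eqref{eq-W} and let $B$ and $E_\pm$ be as
in (ii). By Proposition~\ref{prop-boxing}, with $Y=X_\pm$, and
\eqref{eq-Friedrichs},
\begin{equation}\label{eq-W-cap}
W_p(E_\pm,\tfrac12r)\lesssim\capp_p^{X_\pm}(E_\pm,B^\pm).
\end{equation}
The subadditivity of $W_p$ now gives \eqref{eq-split}.

If \eqref{eq-PI} holds for all balls, then (i) follows from Lemma~\ref{lem-i}.
Proposition~\ref{prop-nec} gives \eqref{eq-W}, and thus (ii).

Finally, assume (i) and (ii), and let $B=B(x,r)$.

\emph{Case}~1. \emph{$x\in A$ and $r<R_0$.} This is Lemma~\ref{lem-suff}.

\emph{Case}~2. \emph{$x\in A$ and $r\ge R_0$.} Then one of the pieces is
bounded, so $m(B)$ has an upper bound independent of $B$. Also $A$ is bounded,
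so by doubling $m(B')$ has a positive lower bound independent of $x$, where
$B'=B(x,\frac12R_0)$. Thus $m(B)\lesssim m(B')$, and Jensen's inequality gives
\[
m(B)|u_{B'}^\pm-u_B^\pm|^p\lesssim\int_B|u-u_B^\pm|^p\,d\mu_\pm
\lesssim r^p\int_{\la B}g^p\,d\mu.
\]
Together with \eqref{eq-jump} for $B'$, this proves \eqref{eq-jump} for $B$.
Now use \eqref{eq-combine}.

\emph{Case}~3. \emph{$x\notin A$.} We may assume that $x\in X_+$. If $B$ does
not meet $X_-$, then \eqref{eq-PI} follows from the inequality on $X_+$.
Otherwise (i) provides $a\in A$ with $d(x,a)<\La r$. Then
$B\subset B(a,(\La+1)r)$, and the inequality for the latter ball implies
\eqref{eq-PI} for $B$ with dilation $\La+\la(\La+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The statements about (ii$'$) and thickness follow from
Theorem~\ref{thm-nondoubling} and Proposition~\ref{prop-geom}. Since $\mu$ is
doubling, Theorem~\ref{thm-nondoubling} also shows that (i) and (ii)
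characterize the $p$-Poincar\'e inequality on $X$. This settles the case
$q\le p$, as well as the necessity for all $q$.

For $q>p$ it remains to deduce \eqref{eq-mass} for $\mu$ from \eqref{eq-mass}
for $\mu_\pm$. Let $s=pq/(q-p)$, $0<\rho<r$ and, say, $x\in X_+$. Put
\[
\rho'=\min\{r,\max\{\rho,\dist(x,X_-)\}\}.
\]
Either $\rho'=\rho$ or $B(x,\rho')$ misses $X_-$, and in both cases
$\mu(B(x,\rho'))\lesssim(\rho'/\rho)^s\mu(B(x,\rho))$. If $\rho'<r$, then
there is $y\in X_-\cap B(x,2\rho')$, and
\[
\mu(B(x,r))\le\mu_+(B(x,r))+\mu_-(B(y,3r))
\lesssim\Bigl(\frac r{\rho'}\Bigr)^s\mu(B(x,3\rho'))
\lesssim\Bigl(\frac r{\rho'}\Bigr)^s\mu(B(x,\rho')).
\]
These two estimates give \eqref{eq-mass}.
\end{proof}

\begin{remark}
Local compactness was only used for \eqref{eq-W-cap}, so it plays no role in
the sufficiency of (i) and (ii). If $A=\{x_0\}$, it is not needed for their
necessity either. As in \cite{BBC}, one extends a test function for
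$\capp_p^{X_\pm}(\{x_0\},B^\pm)$ by $1$ to the other piece and applies
\eqref{eq-PI} on $2B$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor-fat}]
By assumption, $m(B)\simeq\mu_+(B)$ for balls centred in $A$ with $r_B<R_0$.
Taking $E_-=\emptyset$ in (ii) therefore gives the fatness in $X_+$.

Conversely, let $X'$ consist of two copies of $(X_+,\mu_+)$ identified along
$A$, where points $x$ and $y$ in different copies have distance
$\inf_{a\in A}(d(x,a)+d(a,y))$. Since the capacity is subadditive, fatness
implies \eqref{eq-split} in $X'$ for all $r<R_0$. Lemma~\ref{lem-suff} and
Proposition~\ref{prop-nec}, applied to $X'$, give \eqref{eq-W} with $\mu_+$ in
place of $m$, also in the definition of $W_p$. Thus \eqref{eq-W} holds in $X$,
and (ii) follows from Theorem~\ref{thm-nondoubling}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bowtie}]
The first two conditions are necessary by \cite[Theorem~1.1]{BBC}, so we
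assume them. Then $X$ is connected, and \cite[Proposition~3.1]{BBC} shows that
$\mu_\pm$ are doubling and that $m(B_r)\simeq\mu(B_r)$ for $r<R_0$. Hence
$\{x_0\}$ is $1$-thick exactly when \eqref{eq-decay} holds, and
Theorem~\ref{thm-main} applies. The lower bound in \eqref{eq-cap1} follows
from \eqref{eq-W-cap}. The upper bound is obtained from the test functions
$\max\{0,1-d(\,\cdot\,,x_0)/\rho\}$.
\end{proof}

\section{Finite unions}\label{sect-finite}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
For each $I$ we have $\mu_\pm(B)\simeq\mu(B)$ for balls centred in $X_\pm$. So
$\mu_\pm$ are doubling, and $\mu\le\mu_++\mu_-\le2\mu$. If $X$ supports a
$p$-Poincar\'e inequality, then it is connected, and hence
$X_+\cap X_-\ne\emptyset$. Conditions (i) and (ii$'$) follow from
Lemma~\ref{lem-i} and Propositions~\ref{prop-nec} and~\ref{prop-geom}.

Conversely, assume that (i) and (ii$'$), and thus \eqref{eq-W}, hold for every
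$I$. The constants can be taken independent of $I$. Let $u$ be integrable with
an upper gradient $g$, and let $B=B(x,r)$. We may assume that
$r\le2\diam X$. Put $B'=(\La+1)B$ and $J=\{j:X_j\cap B'\ne\emptyset\}$. The
Poincar\'e inequalities on the pieces provide a fixed $\la'\ge2(\La+1)$ and
numbers $c_j$, $j\in J$, such that
\begin{equation}\label{eq-cj}
\int_{2B'\cap X_j}|u-c_j|^p\,d\mu\lesssim r^pM,
\quad\text{where } M=\int_{\la'B}g^p\,d\mu.
\end{equation}
Let $\Delta$ be the largest value of $|c_i-c_j|$ over all $i$ and $j$ for
which $X_i$ and $X_j$ meet $B$. In view of \eqref{eq-cj}, it suffices to prove
that $\Delta^p\mu(B)\lesssim r^pM$. We may assume that $\Delta>0$ and
$M<\infty$.

Between two numbers realizing $\Delta$ there is an open interval of length
$\Delta/n$ containing no $c_j$, $j\in J$. Let $I$ consist of those $j\in J$
for which $c_j$ lies to the right of this interval, and form the corresponding
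$X_\pm$, $A$ and $R_0$. Both $X_+$ and $X_-$ meet $B$, so by (i) there is
$a\in A\cap\La B$. Let $\rho=\min\{r,\frac12R_0\}$. If $X$ is bounded, then
$\rho\simeq r$. If $X$ is unbounded, then $\mu(X)=\infty$ by doubling, so all
$X_j$ are unbounded and $\rho=r$.

Each point of $A\cap B(a,\rho)\subset B'$ belongs to $X_i\cap X_j$ for some
$i\in I$ and $j\in J\setminus I$, and then $c_i-c_j\ge\Delta/n$. Therefore
$A\cap B(a,\rho)$ is the union of the sets
\[
E_j=\{y\in A\cap B(a,\rho)\cap X_j:|u(y)-c_j|\ge\Delta/2n\},\quad j\in J.
\]
Let $\eta$ be $1/r$-Lipschitz with $\chi_{B'}\le\eta\le\chi_{2B'}$. The space
$X_j$ is complete and doubling, and hence locally compact. We apply
Proposition~\ref{prop-boxing} with $Y=X_j$ and
$v=\eta\min\{1,2n|u-c_j|/\Delta\}$. Together with \eqref{eq-W} and
\eqref{eq-cj}, it gives
\[
\frac{\mu(B)}{r^p}\lesssim W_p(A\cap B(a,\rho),\rho)
\le\sum_{j\in J}W_p(E_j,\rho)\lesssim\frac M{\Delta^p}.\qedhere
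\]
\end{proof}

\section{Examples}\label{sect-ex}

We first show that the splittings in (ii) cannot be avoided. Mutually singular
measures supporting Poincar\'e inequalities were found by
Schioppa~\cite{Schioppa}, and measures of the type used here appear in
Eriksson-Bique--Pinamonti--Speight~\cite{EBPS}.

\begin{example}\label{ex-Laakso}
Let $Y_k$ be the metric graph obtained from $[0,1]\times\{0,1\}^k$ by
identifying $(t,\omega)$ with $(t,\omega')$ whenever, for some $1\le j\le k$,
$t$ is an odd multiple of $2^{-j}$ and $\omega$ and $\omega'$ differ only in
the $j$th coordinate. Its edges have length $2^{-k}$. For $0<\theta<1$, equip
$Y_k$ with the product of the Lebesgue measure and the
$(\theta,1-\theta)$-Bernoulli measure.

The vertices have valence at most $4$, and adjacent edges have comparable
measures. The map $Y_{k+1}\to Y_k$ which forgets the last coordinate preserves
the measure, is open and simplicial after bisecting the edges of $Y_k$, and
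has fibres of diameter at most $2^{-k}$. The star of a vertex in $Y_{k+1}$
carries the same fraction, namely $1$, $\theta$ or $1-\theta$, of the measure
of each half-edge onto which it projects. These are the admissibility
conditions of Cheeger--Kleiner~\cite{CK}. By \cite[Theorem~1.1]{CK}, the limit
measure $\nu_\theta$ on the inverse limit $X$, a compact Laakso-type space, is
doubling and supports a $1$-Poincar\'e inequality.

Given $p\ge1$, let $\theta=4^{-p-1}$, $X_+=X_-=A=X$, $\mu_+=\nu_\theta$ and
$\mu_-=\nu_{1-\theta}$. Then $\mu$ is doubling, (i) is trivial, and both
conditions in \eqref{eq-fat} hold by \eqref{eq-Friedrichs}. The preimage
$e^*\subset X$ of an edge $e$ of $Y_k$ contains a ball of radius $2^{-k-1}$
and lies in a ball $B_e$ whose radius is a fixed multiple of $2^{-k}$. The
balls $B_e$ cover $X$, and
\[
2^{kp}\sum_em(B_e)\lesssim2^{kp}\sum_e\sqrt{\mu_+(e^*)\mu_-(e^*)}
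=2^{kp}\bigl(2\sqrt{\theta(1-\theta)}\bigr)^k=(1-\theta)^{k/2}\to0
\]
as $k\to\infty$. Thus (ii$'$) fails, and $\mu_++\mu_-$ does not support a
$p$-Poincar\'e inequality.
\end{example}

The next example answers the second question from \cite{BBC}.

\begin{example}\label{ex-p=1}
Let $X_\pm$ be the closed first and third quadrants in $\R^2$, with
$d\mu=w\,dx$, where
\[
w(x)=\frac{h(|x|)}{|x|}\quad\text{and}\quad
h(\rho)=2+\dist(\log\rho,\{\pm k^2:k=0,1,\dots\}).
\]
Since $|\rho h'(\rho)|\le\frac12h(\rho)$ a.e., the function
$\rho^{1/2}h(\rho)$ is nondecreasing and $\rho^{-1/2}h(\rho)$ is
nonincreasing. Hence $w$ is radially decreasing, $w(2x)\simeq w(x)$ and
$\int_{|x|<r}w\,dx\simeq rh(r)$. It follows that $w$ is an $A_1$-weight on
$\R^2$, and thus $1$-admissible by Bj\"orn~\cite[Theorem~4]{JB}. By reflection
\cite[Proposition~5.5 and Lemma~5.6]{BBC}, $\mu$ is doubling on $X$ and
supports $1$-Poincar\'e inequalities on $X_\pm$. Clearly (i) holds.

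We have $\mu(B_r)/r\simeq h(r)\ge2$, so by \eqref{eq-cap1} the origin has
positive $1$-capacity in both quadrants. On the other hand,
\[
\liminf_{r\to0}h(r)=2\quad\text{and}\quad\limsup_{r\to0}h(r)=\infty.
\]
So \eqref{eq-decay} and (ii) fail, and $X$ does not support a $1$-Poincar\'e
inequality. As $h(r)/h(\rho)\le1+\log(r/\rho)$ for $\rho<r$, we have $Q_A=1$,
and $X$ supports a $p$-Poincar\'e inequality for every $p>1$.
\end{example}

We end by showing that the two topological assumptions accompanying (ii$'$)
cannot be dropped. Complements of subsets of hyperplanes, as in the next
example, were studied by Koskela~\cite{Koskela}.

\begin{example}\label{ex-noncomplete}
Let $1<p\le2$ and $B_j=B((2j,0),1)\subset\R^2$, $j=1,2,\dots$. Points have
zero $p$-capacity in $\R^2$. By placing short intervals around the rational
points, we can therefore find a dense relatively open set
$A\subset\R\times\{0\}$ such that
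$\capp_p^{\R^2}(A\cap\frac12B_j,B_j)\to0$. Let $X_\pm=A\cup\{x:\pm x_2>0\}$,
with the Lebesgue measure. Both pieces support $1$-Poincar\'e inequalities,
$X$ is open in $\R^2$, (i) holds and $Q_A=1<p$. But (ii) fails, so $X$ does
not support a $p$-Poincar\'e inequality.
\end{example}

\begin{example}\label{ex-noncompact}
We construct an Ahlfors $3$-regular space $Y\subset\R^3$ which supports a
$1$-Poincar\'e inequality and contains $0$, but contains no nonconstant curve
through $0$. Let $X$ be the bow-tie made of two copies of $Y$ joined at $0$,
as in the proof of Corollary~\ref{cor-fat}. Then $\mu$ is doubling, (i) holds
and $Q_A=3$. However, $\chi_{X_+}$ has $0$ as an upper gradient, so $X$ does
not support a $p$-Poincar\'e inequality for any $p$.

Let $\pi_j:\R^3\to\R^2$ forget the $j$th coordinate, and let $\mathfrak c$ be
the cardinality of $\R$. List all compact connected sets
$C_\xi\subset\R^3$ with $C_\xi\supsetneq\{0\}$, and all pairs $(j_\xi,K_\xi)$
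with $j_\xi\in\{1,2,3\}$ and $K_\xi\subset\R^2$ compact of positive measure,
where $\xi<\mathfrak c$. We recursively choose lines
$L_\xi=\pi_{j_\xi}^{-1}(y_\xi)$, with $y_\xi\in K_\xi$, and points
$z_\xi\in C_\xi\setminus\{0\}$, so that the lines are pairwise disjoint and
avoid $0$ and all the chosen points.

Sets of positive measure in $\R$ have cardinality $\mathfrak c$. By Fubini's
theorem we can thus choose $y_\xi\in K_\xi$ whose coordinates differ from $0$
and from all coordinates of $y_\eta$ and $z_\eta$, $\eta<\xi$. This gives
$L_\xi$. Suppose that there is no admissible $z_\xi$, i.e.\ that
$C_\xi\setminus\{0\}$ is covered by $\mathcal L=\{L_\eta:\eta\le\xi\}$. Remove
from $C_\xi$ all relatively open subsets which can be covered by countably
many lines, and call the remainder $C'$. The removed part is covered by
countably many lines. If $C'\ne\emptyset$, then $C'$ is perfect and every line
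is nowhere dense in it, so the collinear triples form a closed nowhere dense
subset of $(C')^3$. Mycielski's theorem \cite[Theorem~19.1]{Kechris} then
gives a Cantor set in $C'$ with no three collinear points. This is impossible,
since $\mathcal L$ has fewer than $\mathfrak c$ members. Hence $C_\xi$ is
covered by countably many lines. A line not in $\mathcal L$ meets $C_\xi$ in a
closed set of cardinality less than $\mathfrak c$, which must be countable. So
$C_\xi\setminus\{0\}$ is covered by countably many lines from $\mathcal L$.
This contradicts Sierpi\'nski's theorem \cite[Theorem~6.1.27]{Engelking}, by
which a continuum has no nontrivial countable partition into closed sets.

Let $Y=\{0\}\cup\bigcup_\xi L_\xi$. It contains no $C_\xi$, and thus no
nonconstant curve through $0$. It meets every Borel set $S\subset\R^3$ of
positive measure, so $\nu(S\cap Y)=|S|$ defines an Ahlfors $3$-regular measure
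on $Y$.

Let $u$ be integrable on $Y$ with an upper gradient $g$. Choose Borel
functions $\tilde u$ and $\tilde g\ge0$ on $\R^3$ and a Borel null set $S_0$,
such that $\tilde u$ is finite, $\tilde u=u$ on $Y\setminus S_0$ and
$\tilde g=g$ on $Y$. Fix $j$. Consider those $y\in\R^2$ for which the line
$\pi_j^{-1}(y)$ meets $S_0$ in a set of length zero, but
\[
|\tilde u(x)-\tilde u(x')|>\int_{[x,x']}\tilde g\,ds
\]
for a set of pairs $(x,x')$ on this line of positive measure. They form a
Borel set which contains no $y_\xi$ with $j_\xi=j$, and which therefore has
measure zero. Hence $\tilde u$ has weak derivatives with
$|\partial_j\tilde u|\le\tilde g$ in every ball where $\tilde g$ is
integrable. The $1$-Poincar\'e inequality on $Y$ now follows from the one
on $\R^3$.
\end{example}

\end{document}
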